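\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\G}{\Gamma}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\QED}{\hfill Q.E.D.\medskip}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}

\title{Products of groups and products of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In \cite{cat2} Catanese asks how much of a compact complex manifold which is a $K(\pi,1)$ can be recovered from its fundamental group. His results on moduli spaces and real structures rest on a theorem about products \cite{cat1}: a surface with the fundamental group and the Euler number of a product of curves of genus $\geq 2$ is itself such a product. Curves are special here, because maps to curves are detected by holomorphic $1$-forms.

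We show that the same phenomenon occurs for factors of any dimension and with arbitrary fundamental groups. \emph{If $X$ is a compact K\"ahler $K(\pi,1)$ with $\chi(\hol_X)\neq 0$, then every decomposition of $\pi$ as a direct product comes from a decomposition of $X$ as a product of complex manifolds.} This is a K\"ahler counterpart of the splitting theorem of Gromoll--Wolf and Lawson--Yau \cite{gw}, \cite{ly} for nonpositive curvature. We assume nothing about curvature, and the groups need not be linear or residually finite. Nor are the factors assumed to be fundamental groups of K\"ahler manifolds: that is part of the conclusion.

The main idea is to apply Yau's theorem to the volume form defined by the wedge product of two holomorphic forms, one coming from each factor. The K\"unneth formula then forces equality in a Cauchy--Schwarz inequality, and this produces two complementary foliations. The argument also works for simply connected manifolds, where it detects products from the cohomology algebra.

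Section 1 contains the statements and discusses earlier work. Section 2 deals with Hodge structures on tensor products, and section 3 constructs the foliations. In section 4 we find the required holomorphic forms on a $K(\pi,1)$, and in section 5 we pass from foliations to a product. The last section gives applications to deformations, real structures and hyperbolic groups.

\section{When is a $K(\pi,1)$ a product?}

Manifolds are connected, $\tilde X$ is the universal cover of $X$, and $e(X)$ is the topological Euler number.

\medskip
{\bf Question 1: if a compact K\"ahler manifold is a $K(\G_1\times\G_2,1)$, is it a product of complex manifolds?}
\medskip

Without a further condition the answer is negative. A simple complex torus of dimension $\geq2$ is a counterexample. So is $(\tilde C\times E)/\pi_1(C)$, where $C$ is a curve of genus $\geq2$ and $\pi_1(C)$ acts on the elliptic curve $E$ by general translations. In both cases $\chi(\hol_X)=0$.

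\begin{teo}\label{main}
Let $X$ be a compact K\"ahler manifold with contractible universal cover. Assume that $\chi(\hol_X)\neq0$ or, more generally, that $\tilde X$ carries a nonzero square integrable holomorphic form of some degree.

If $\pi_1(X)=\G_1\times\G_2$, then $X$ is biholomorphic to a product $X_1\times X_2$, in such a way that $\pi_1(X_i)=\G_i$.
\end{teo}

\begin{oss}
1) The first assumption implies the second by Atiyah's $L^2$ index theorem \cite{ati}.

2) The first assumption holds if $X$ is of general type and of dimension $\leq3$. Indeed $X$ has no rational curves, so $K_X$ is nef, and Miyaoka's inequality \cite{miy} applies. The second holds in any dimension if $X$ is K\"ahler hyperbolic, i.e., if some K\"ahler form has a bounded primitive on $\tilde X$ \cite{gr2}.

3) Contractibility cannot be dropped, as a smooth ample surface in a product of three curves of genus $\geq 2$ shows.
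\end{oss}

When the factors are surface groups, results of this kind are due to Jost--Yau \cite{jy} and Catanese \cite{cat1}; see also \cite[section 6]{hlpsv}. For linear groups, one can construct maps attached to quotients of $\pi_1(X)$ from the Shafarevich morphisms of \cite{cce}. Neither tool is available for a general group. Our use of $L^2$ holomorphic forms to obtain proper maps goes back to Gromov \cite{gr1}, \cite{gr2}, Campana \cite{cam} and Koll\'ar \cite{kol}.

The second result makes no assumption on the fundamental group.

\begin{teo}\label{coh}
Let $X$ be a compact K\"ahler manifold such that $H^*(X,\R)=A_1\otimes A_2$ as graded algebras, with $A_1^1=0$. Assume that the canonical system $|K_X|$ is nonempty and has no fixed component.

Then $T_X$ is the direct sum of two integrable holomorphic subbundles, whose ranks are half the top degrees of $A_1$ and $A_2$. If moreover $K_X$ is ample, then $\tilde X$ is a product of manifolds of these dimensions.
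\end{teo}

Voisin \cite{voi} proved, without any assumption on $|K_X|$, that such $A_1,A_2$ are Hodge substructures. The point of theorem \ref{coh} is to pass from cohomology to the manifold. Some condition is needed for this, since the Hirzebruch surface $\mathbb{F}_2$ is diffeomorphic to $\PP^1\times\PP^1$.

\section{Hodge structures on tensor products}

From now on $X$ is a compact K\"ahler manifold of dimension $n$.

A unitary representation $\rho$ of $\pi_1(X)$ on a Hilbert space defines a flat Hilbert bundle. We write $\Hb^*(X,\rho)$ for its reduced cohomology, that is, cocycles modulo the closure of the coboundaries. It can be computed with cellular cochains or with forms, and it is isomorphic to the space of harmonic forms (cf. \cite{dod}, \cite{gr2}).

The K\"ahler identities are local, so the Hodge decomposition and the hard Lefschetz theorem hold for $\Hb^*(X,\rho)$. The harmonic $(p,0)$-forms are exactly the holomorphic ones, which are therefore closed. Let $J$ be the operator which acts as $i(p-q)$ in type $(p,q)$. It is a derivation for cup products, and Hodge substructures are the graded $J$-stable subspaces.

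Let $\tau$ be a holomorphic $p$-form with unitary coefficients, with components $\tau_a$ in a local flat orthonormal frame. Then
$$\Theta_\tau:=i^{p^2}\sum_a\tau_a\wedge\bar\tau_a$$
is a closed real form on $X$. For any Hermitian metric $\omega$ one has
\begin{equation}\label{norm}
\Theta_\tau\wedge\frac{\omega^{n-p}}{(n-p)!}=|\tau|^2_\omega\,\frac{\omega^n}{n!},
\qquad \Theta_{\tau\wedge\tau'}=\Theta_\tau\wedge\Theta_{\tau'} .
\end{equation}
Here $\tau\wedge\tau'$ has coefficients in the Hilbert tensor product. The norm is the one for which the $dz_I$ are orthonormal when $\omega=i\sum dz_j\wedge d\bar z_j$. In particular $[\Theta_\tau]\neq0$ if $\tau\neq0$.

The following argument is due to Blanchard \cite{bla}.

\begin{lem}\label{bla}
Let $\omega$ be a K\"ahler class.

1) An endomorphism $\delta$ of $\Hb^*(X,\rho)$ of negative degree which commutes with multiplication by $\omega$ is zero.

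2) A graded derivation $\delta$ of $H^*(X,\R)$ of negative degree which vanishes on $H^1(X,\R)$ is zero.
\end{lem}

PROOF. 1) If $x$ is primitive of degree $k$, then $\omega^{n-k+1}\delta x=0$. Multiplication by $\omega^{n-k+1}$ is injective in degrees $<k$, so $\delta x=0$. Now use the Lefschetz decomposition.

2) By 1), it suffices to see that $\delta\omega=0$. If $\delta$ has degree $-1$, then $0=\delta(\xi\omega^n)=-n\,\xi\,\omega^{n-1}\delta\omega$ for all $\xi\in H^1$. Poincar\'e duality and hard Lefschetz give $\delta\omega=0$. If the degree is $-2$, use $0=\delta(\omega^{n+1})=(n+1)\omega^n\delta\omega$. In lower degrees there is nothing to prove.
\QED

The first assertion of the next lemma is a variant of Voisin's theorem quoted above.

\begin{lem}\label{split}
Assume that $H^*(X,\R)=A_1\otimes A_2$ as graded algebras, and that $A_1^1$, $A_2^1$ are $J$-stable. Then $A_1$, $A_2$ are $J$-stable, and there are $(1,1)$-classes $\alpha_i\in A_i^2$ such that $\alpha_1+\alpha_2$ is a K\"ahler class.
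\end{lem}

PROOF. Choose a homogeneous basis $b_0=1,b_1,\dots$ of $A_2$, and write $Ja=\sum_s b_s\,\delta_s(a)$ for $a\in A_1$. Each $\delta_s$ is a graded derivation of $A_1$ of degree $-\deg b_s$. Extend it to a derivation of $A_1\otimes A_2$ which vanishes on $A_2$. For $s\neq0$ it vanishes on $H^1$, hence it is zero by lemma \ref{bla}. Thus $A_1$ is $J$-stable, and so is $A_2$ by symmetry.

The components of a K\"ahler class in $A_1^2$, $A_2^2$ and $A_1^1\otimes A_2^1$ are therefore of type $(1,1)$. The last one can be written as
$$i\sum_a(\theta_a\wedge\bar\theta'_a+\theta'_a\wedge\bar\theta_a),$$
with holomorphic $1$-forms $\theta_a\in A_1\otimes\C$ and $\theta'_a\in A_2\otimes\C$. We remove it by adding the semipositive form $i\sum_a(\theta_a-\theta'_a)\wedge\overline{(\theta_a-\theta'_a)}$.
\QED

Since $(\alpha_1+\alpha_2)^n\neq0$, the top degree of $A_i$ is an even number $2n_i$, with $n_1+n_2=n$, and $A_i^{2n_i}=\R\,\alpha_i^{n_i}$. We choose linear forms $\int_i$ on $A_i$, vanishing below the top degree, such that $\int_Xa_1a_2=\int_1a_1\cdot\int_2a_2$.

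\begin{df}
A holomorphic form $\tau$ with unitary coefficients {\bf belongs to} $A_i$ if $[\Theta_\tau]\in A_i$.
\end{df}

A nonzero form which belongs to $A_i$ has degree at most $n_i$.

\section{Holomorphic forms of complementary degrees}

We keep the assumptions of lemma \ref{split}. The following proposition plays the role which the theorem of Castelnuovo and de Franchis plays for $1$-forms.

\begin{prop}\label{key}
For $i=1,2$, let $\sigma_i$ be a nonzero holomorphic $n_i$-form with unitary coefficients which belongs to $A_i$. Then the Zariski open set $X^0:=\{\sigma_1\wedge\sigma_2\neq0\}$ is nonempty, and there is a holomorphic decomposition
$$\Omega^1_{X^0}=E_1\oplus E_2,\qquad \operatorname{rank}E_i=n_i,$$
with the following properties.
\begin{itemize}
\item $E_i$ is the conormal bundle of a foliation.
\item If a holomorphic form with unitary coefficients belongs to $A_i$, then on $X^0$ all its components are sections of $\Lambda^*E_i$.
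\end{itemize}
\end{prop}

We use the following form of Yau's theorem \cite{yau}. Let $\mu=e^\psi dV$, where $dV$ is a smooth volume form and $\psi\not\equiv-\infty$ is quasi-plurisubharmonic. Then every K\"ahler class contains a closed positive $(1,1)$-form $\omega$ with \emph{bounded coefficients} such that $\omega^n$ is a positive constant times $\mu$. This follows by regularizing $\psi$, since the Laplacian estimate needs only an upper bound for $\psi$ and a lower bound for $i\partial\bar\partial\psi$; see \cite{pau} and \cite[Appendix B]{bbegz}.

The potential of $\omega$ lies in $W^{2,p}$ for all $p<\infty$. Hence integrals of products of such forms and of smooth closed forms can be computed in cohomology. Yau's theorem is used in a similar spirit in Demailly's proof of the Khovanskii--Teissier inequalities \cite{dem}.

\medskip
PROOF OF THE PROPOSITION.

STEP I. \emph{Mean square norms are multiplicative.}

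Let $\omega\in\alpha_1+\alpha_2$ be closed, with bounded coefficients, and positive definite almost everywhere. Let $\Av$ be the average over $X$ with respect to $\omega^n$. If $\tau_i$ belongs to $A_i$, then \eqref{norm} gives
\begin{equation}\label{mean}
\Av|\tau_i|^2=\frac{\int_X\Theta_{\tau_i}e^{\alpha_1+\alpha_2}}{\int_Xe^{\alpha_1+\alpha_2}}
=\frac{\int_i\Theta_{\tau_i}e^{\alpha_i}}{\int_ie^{\alpha_i}} .
\end{equation}
The same computation for $\Theta_{\tau_1}\wedge\Theta_{\tau_2}$ gives
\begin{equation}\label{mult}
\Av|\tau_1\wedge\tau_2|^2=\Av|\tau_1|^2\cdot\Av|\tau_2|^2 .
\end{equation}
In particular $\sigma_1\wedge\sigma_2\not\equiv0$.

\medskip
STEP II. \emph{An equality case.}

The density of $\mu:=\Theta_{\sigma_1\wedge\sigma_2}$ is locally the squared norm of a holomorphic map to a Hilbert space, so its logarithm is plurisubharmonic. Choose $\omega\in\alpha_1+\alpha_2$ with $\omega^n$ proportional to $\mu$. Then $|\sigma_1\wedge\sigma_2|$ is a constant $c>0$. Here and below, pointwise statements involving $\omega$ hold almost everywhere.

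For nonzero covectors $a$ of type $(n_1,0)$ and $b$ of type $(n_2,0)$ one has
$$|a\wedge b|\leq|a|\,|b|,$$
because the linear form $x\mapsto x\wedge b$ has norm $|b|$. Equality holds exactly when $a$ is orthogonal to the hyperplane $\{x\mid x\wedge b=0\}$. Summing over the components, we get $c\leq|\sigma_1||\sigma_2|$. By \eqref{mult},
$$c^2\leq\big(\Av|\sigma_1||\sigma_2|\big)^2\leq\Av|\sigma_1|^2\cdot\Av|\sigma_2|^2=c^2 .$$
So equality holds throughout. The product $|\sigma_1||\sigma_2|$ and the ratio $|\sigma_1|/|\sigma_2|$ are constant, hence \emph{$|\sigma_1|$ and $|\sigma_2|$ are constant}.

Moreover $|a\wedge b|=|a||b|$ for every component $a$ of $\sigma_1$ and every component $b$ of $\sigma_2$. Thus the components of $\sigma_i$ span a line $N_i$, and
\begin{equation}\label{orth}
N_1^\perp=\{x\mid x\wedge N_2=0\},\qquad N_2^\perp=\{x\mid N_1\wedge x=0\}.
\end{equation}

\medskip
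STEP III. \emph{The lines $N_i$ are spanned by decomposable covectors.}

Fix $\lambda\neq1$ so close to $1$ that $\lambda\alpha_1+\alpha_2$ is a K\"ahler class. Let $\omega'$ be the form given by step II for this class. Comparing volumes, and using \eqref{mean} and the constancy of the norms, we find
$$\omega'^n=\lambda^{n_1}\omega^n,\qquad|\sigma_1|^2_{\omega'}=\lambda^{-n_1}|\sigma_1|^2_\omega .$$
At a given point, write $\omega=i\sum dz_j\wedge d\bar z_j$ and $\omega'=i\sum\lambda_j\,dz_j\wedge d\bar z_j$. Put $\lambda_I=\prod_{j\in I}\lambda_j$.

On $(n_1,0)$-covectors the two scalar products differ by the operator $dz_I\mapsto\lambda_I^{-1}dz_I$. By \eqref{orth}, the line $N_1$ has the same orthogonal complement for both. It is therefore an eigenline of this operator, and its eigenvalue is $\lambda^{-n_1}$. Hence there is a set $I$ of $n_1$ indices with $\lambda_I=\lambda^{n_1}$, and then $\lambda_{I^c}=1$.

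The inequality of arithmetic and geometric means, applied to $I$ and to $I^c$, gives
$$\sum_j\lambda_j\geq n_1\lambda+n_2 .$$
On the other hand
$$\Av\sum_j\lambda_j=\frac{n\int_X\omega'\wedge\omega^{n-1}}{\int_X\omega^n}=n_1\lambda+n_2 .$$
So equality holds again: $\lambda_j=\lambda$ for $j\in I$, and $\lambda_j=1$ for $j\notin I$. Since $\lambda\neq1$, the eigenvalue $\lambda^{-n_1}$ is simple. We conclude that $N_1=\C\,dz_I$, and by \eqref{orth} that $N_2=\C\,dz_{I^c}$.

By continuity, the components of $\sigma_i$ are decomposable and proportional to each other at every point. On $X^0$ they span $\det E_i$ for a holomorphic subbundle $E_i$ of rank $n_i$, and $E_1\oplus E_2=\Omega^1_{X^0}$. These components are closed forms, so $E_i$ is integrable.

\medskip
STEP IV. \emph{The other forms.}

Let $\tau$ belong to $A_1$, and let $\tau'$ be its orthogonal projection to $\Lambda^*E_1$. In the coordinates of step III one sees that $|\tau\wedge\sigma_2|=|\tau'||\sigma_2|$. As $|\sigma_2|$ is constant, \eqref{mult} gives $\Av|\tau'|^2=\Av|\tau|^2$. Hence $\tau$ lies in $\Lambda^*E_1$ almost everywhere, and so on all of $X^0$. The case of $A_2$ is symmetric.
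\QED

PROOF OF THEOREM \ref{coh}.

Lemma \ref{split} applies, since $A_1^1=0$ and $A_2^1=H^1(X,\R)$. Holomorphic forms in $A_i\otimes\C$ have degree at most $n_i$, so
$$H^0(X,K_X)=A_1^{n_1,0}\otimes A_2^{n_2,0}.$$
Let $\sigma_i$ be the vector valued form whose components are a basis of $A_i^{n_i,0}$. Then $X\setminus X^0$ is the base locus of $|K_X|$, which has codimension $\geq2$. The projection onto $E_1$ extends by Hartogs' theorem to an idempotent endomorphism of $\Omega^1_X$. This splits $T_X$, and the summands are integrable by continuity.

If $K_X$ is ample, $X$ has a K\"ahler--Einstein metric. On such a manifold every holomorphic splitting of $T_X$ comes from a splitting of $\tilde X$ \cite{bea}.
\QED

\section{Holomorphic forms on a $K(\pi,1)$}

In this section $\tilde X$ is contractible and $\pi:=\pi_1(X)=\G_1\times\G_2$.

The group $\G_i$ is a retract of $\pi$. It is therefore torsion free, and it has a classifying space $B_i$ with finitely many cells in each dimension. We have $X\simeq B_1\times B_2$, and we put $A_i:=H^*(B_i,\R)$. Let $Y_i\to X$ be the Galois cover with group $\G_i$. Forms with coefficients in $\ell^2\G_i$ are the same as $L^2$ forms on $Y_i$.

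A unitary representation $\rho_i$ of $\G_i$ is also viewed as one of $\pi$. The cellular Laplacian of $B_1\times B_2$ is the sum of the two commuting nonnegative Laplacians of the factors. This gives the K\"unneth formula
$$\Hb^*(X,\rho_1\otimes\rho_2)=\Hb^*(B_1,\rho_1)\,\hat\otimes\,\Hb^*(B_2,\rho_2).$$
In particular $\Hb^*(X,\rho_1)=\Hb^*(B_1,\rho_1)\otimes A_2$.

\begin{lem}\label{hone}
If $\Hb^*(X,\ell^2\pi)\neq0$, then $A_1^1$ and $A_2^1$ are $J$-stable.
\end{lem}

PROOF. By the K\"unneth formula $\Hb^*(B_1,\ell^2\G_1)\neq0$. The annihilator of $V:=\Hb^*(X,\ell^2\G_1)$ in $H^1(X,\R)$ is $J$-stable, because $J$ is a derivation. We show that it equals $A_1^1$.

A closed form representing $\xi\in A_1^1$ lifts to an exact form $df$ on $Y_1$. The functions $f_R=R\tanh(f/R)$ are bounded. For an $L^2$ harmonic form $a$, the forms $d(f_Ra)=df_R\wedge a$ converge in $L^2$ to $df\wedge a$ as $R\to\infty$. So $\xi$ annihilates $V$. On the other hand, no nonzero element of $A_2^1$ annihilates $V=\Hb^*(B_1,\ell^2\G_1)\otimes A_2$. The case of $A_2^1$ is symmetric.
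\QED

For the rest of the section we assume that $A_1^1$, $A_2^1$ are $J$-stable, and we take $\alpha_1,\alpha_2$ as in lemma \ref{split}.

\begin{lem}\label{pure}
For every unitary representation $\rho_i$ of $\G_i$, the subspace $\Hb^*(B_i,\rho_i)$ of $\Hb^*(X,\rho_i)$ is $J$-stable.
\end{lem}

PROOF. Take $i=1$. As in lemma \ref{split}, write $Jx=\sum_sb_s\,\delta_s(x)$ for $x\in\Hb^*(B_1,\rho_1)$. Since $J\alpha_1=0$, each $\delta_s$ commutes with $\alpha_1$. Hence $\delta_s\otimes\mathrm{id}_{A_2}$ commutes with $\alpha_1+\alpha_2$. For $s\neq0$ it vanishes by lemma \ref{bla}.
\QED

We shall need holomorphic forms of top degree. The next lemma uses Gromov's method of small twists \cite{gr2}, followed by a passage to the limit.

\begin{lem}\label{exist}
There is a nonzero holomorphic $n$-form on $X$ with coefficients in some unitary representation of $\pi$.
\end{lem}

PROOF. Let $\omega$ be a K\"ahler form. It is exact on $\tilde X$. So for each $t>0$ there is a Hermitian holomorphic line bundle $L_t$ on $\tilde X$ with curvature form $t\omega$, on which a central extension of $\pi$ by $U(1)$ acts.

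By Gromov's twisted $L^2$ index theorem \cite[2.3]{gr2}, the $L^2$ index of the Dolbeault complex of $K_{\tilde X}\otimes L_t$ is given by the usual Riemann--Roch integral over $X$. This is a polynomial of degree $n$ in $t$, hence nonzero for all small $t>0$. The Bochner--Kodaira inequality shows that there are no $L^2$ harmonic $(n,q)$-forms with values in $L_t$ for $q>0$. Thus for small $t>0$ there is a holomorphic section $s_t$ of $K_{\tilde X}\otimes L_t$ of $L^2$ norm $1$.

Choose a finite cover of $X$ by coordinate open sets $U_a$, with all nonempty intersections contractible, such that $\omega=i\partial\bar\partial\psi_a$ on $U_a$. On each component of the preimage of $U_a$, choose a holomorphic frame of $L_t$ of squared norm $e^{-t\psi_a}$. In these frames $s_t$ becomes a collection of $\ell^2$-valued holomorphic $n$-forms $s_{a,t}$ on $U_a$, with
$$s_{a,t}=e^{th_{ab}}\,g_{ab,t}\,s_{b,t}.$$
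Here $h_{ab}$ is a fixed holomorphic function with $2\operatorname{Re}h_{ab}=\psi_a-\psi_b$. The $g_{ab,t}$ are constant unitary operators. They satisfy the cocycle condition up to scalars which tend to $1$ as $t\to0$.

Take the Hilbert space ultraproduct along a sequence $t\to0$. The $g_{ab,t}$ define a unitary cocycle, that is, a flat Hilbert bundle. By the Cauchy estimates, the $s_{a,t}$ and their derivatives are bounded on compact sets, uniformly in $t$. So they define holomorphic forms $s_a$ with values in the ultraproduct, and these glue. By equicontinuity the resulting form has $L^2$ norm $1$.
\QED

The representation just obtained need not be a tensor product, so the K\"unneth formula does not apply to it directly.

\begin{lem}\label{factor}
Let $\rho$ be a unitary representation of $\pi$, and let $\rho_i$ be its restriction to $\G_i$. Suppose that there is a nonzero holomorphic $p$-form with coefficients in $\rho$. Then there are nonzero holomorphic forms $\tau_i$ with coefficients in $\rho_i$, belonging to $A_i$, such that $\deg\tau_1+\deg\tau_2=p$.
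\end{lem}

PROOF. Let $H$ be the space of $\rho$, and let $\mathcal M$ be the algebra of bounded operators commuting with $\rho(\G_2)$. We let $\pi$ act on $\mathcal M$ through $\G_1$, by left composition. Evaluation is then an equivariant pairing $\mathcal M\times(H,\rho_2)\to(H,\rho)$.

\medskip
STEP I. \emph{Every class in $\Hb^p(X,\rho)$ is a finite sum of cup products $c\cup y$, with $c\in H^k(B_1,\mathcal M)$, $y\in H^l(B_2,\rho_2)$ and $k+l=p$.}

Represent the class by a harmonic cellular cochain on $B_1\times B_2$. The Laplacian is $\Delta_1+\Delta_2$, with $\Delta_i\geq0$. So each component $z$ of bidegree $(k,l)$ is killed by both $\Delta_1$ and $\Delta_2$. Write $z=(z_{ab})$, where $z_{ab}\in H$, and $a$, $b$ run over the $k$-cells of $B_1$ and the $l$-cells of $B_2$.

The orthogonal projection onto $\ker\Delta_1$ in $C^k(B_1,\rho_1)$ commutes with $\rho(\G_2)$. It is thus a finite matrix $(P_{a'a})$ over $\mathcal M$, and its columns are $\mathcal M$-valued cocycles on $B_1$. For fixed $a$, the cochain $(z_{ab})_b$ is a cocycle on $B_2$. The identity $z_{a'b}=\sum_aP_{a'a}z_{ab}$ is the required expression.

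\medskip
STEP II. \emph{Hodge types of $c\cup y$.}

Represent $c$ by a smooth closed $\mathcal M$-valued form on $X$, and the reduced class of $y$ by a harmonic form. We keep the names $c$ and $y$. For $v\in H$, the form $cv$ is closed, has coefficients in $\rho_1$, and has its class in $\Hb^k(B_1,\rho_1)$. Put
$$c_sv:=e^{-s\Delta}(cv),\qquad hv:=\lim_{s\to\infty}c_sv .$$
By elliptic estimates, each $C^m$ norm of these forms is at most a constant times $\|v\|$, uniformly in $s$. The heat operator commutes with $\rho(\G_2)$, which acts by automorphisms of the flat unitary bundle of $\rho_1$. Hence $c_s$ and $h$ are smooth $\mathcal M$-valued forms.

The form $c-c_s=d\int_0^sd^*c_r\,dr$ is exact. Also $c_s\wedge y\to h\wedge y$ pointwise and boundedly, hence in $L^2$. Therefore $h\wedge y$ represents $c\cup y$ in reduced cohomology. Each $hv$ is harmonic, so the components of $h$ of pure type are closed. It follows that the $(p,0)$-part of $c\cup y$ is represented by $h^{k,0}\wedge y^{l,0}$.

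\medskip
By hypothesis this part is nonzero for some $c$ and $y$. Take $\tau_2=y^{l,0}$, and $\tau_1=h^{k,0}v$ with $v$ chosen so that $\tau_1\neq0$. By lemma \ref{pure}, the class of $\tau_i$ lies in $\Hb^*(B_i,\rho_i)$. Up to a constant, $[\Theta_{\tau_i}]$ is the cup product of this class with its conjugate, so it lies in $A_i$.
\QED

\section{From foliations to products}

PROOF OF THEOREM \ref{main}.

By lemma \ref{hone}, all the results of section 4 apply.

Apply lemma \ref{factor} to the $n$-form of lemma \ref{exist}. The two resulting forms have degrees at most $n_1$ and $n_2$, and the sum of the degrees is $n$. So they satisfy the hypotheses of proposition \ref{key}, and we obtain $X^0$, $E_1$ and $E_2$.

Next apply lemma \ref{factor} to the given $L^2$ form on $\tilde X$, with $\rho=\ell^2\pi$. Now $\rho_i$ is a Hilbert sum of copies of $\ell^2\G_i$. By proposition \ref{key}, a nonzero summand of $\tau_i$ is an $L^2$ holomorphic form on $Y_i$ which, over $X^0$, is a section of $\Lambda^*E_i$.

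\medskip
STEP I. \emph{There are a modification $\nu:X'\to X$, with $X'$ a K\"ahler manifold, and holomorphic maps $f_i:X'\to Z_i$ onto irreducible compact complex spaces with $\dim Z_i\leq n_i$, such that the pull back of $Y_i$ to $X'$ is induced by a $\G_i$-cover of $Z_i$.}

It is enough to treat $i=1$, since two modifications are dominated by a third. Fix $p$ such that the Hilbert space $\mathcal H$ of $L^2$ holomorphic $p$-forms on $Y_1$ which lie in $\Lambda^pE_1$ over $X^0$ is nonzero. These forms are closed. So near a point over $X^0$ they are all pulled back from the local leaf space of the foliation defined by $E_1$, which has dimension $n_1$.

Let $r$ be the dimension of the space of values of $\mathcal H$ at a general point, and let $W$ be the Hilbert completion of $\Lambda^r\mathcal H$. The elements of $W$ give holomorphic sections of $\Lambda^r\Omega^p_{Y_1}$. They generate a coherent subsheaf of rank one, which is $\G_1$-invariant and thus descends to $X$. Choose a sequence of blow ups $\nu:X'\to X$ with smooth centres, after which these sections generate an invertible sheaf.

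Let $Y'$ be the pull back of $Y_1$ to $X'$. In a local frame of that sheaf, evaluation at $y\in Y'$ is a nonzero functional $\ell_y\in W^*$, depending holomorphically on $y$. We get a $\G_1$-equivariant holomorphic map
$$\Phi:Y'\to\PP(W^*),\qquad y\mapsto[\ell_y].$$
On a dense open set $\Phi$ factors locally through the leaf space. Its fibres therefore have dimension at least $n_2$.

\medskip
CLAIM: $\Phi$ is proper.

For $w\in W$ put $u_w(y)=|\ell_y(w)|/\|\ell_y\|$. Then $u_w(\gamma y)=u_{\gamma^{-1}w}(y)$. The translates of an $L^2$ form tend weakly to zero as $\gamma\to\infty$ in $\G_1$, and hence so does $\gamma^{-1}w$. When $y$ stays in a compact set, the unit vectors $\ell_y/\|\ell_y\|$ stay in a compact subset of $W^*$. As $Y'/\G_1$ is compact, $u_w$ tends to zero at infinity on $Y'$.

The preimage of a compact subset of $\PP(W^*)$ is covered by finitely many sets $\{u_w>1/2\}$, and these are relatively compact. This proves the claim.

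\medskip
We now use Cartan's theorem \cite{car}: the quotient of a complex space by a proper equivalence relation is a complex space if, locally on the quotient, the invariant holomorphic functions separate points. For the relation $\Phi(y)=\Phi(y')$, the functions $\ell_y(w')/\ell_y(w)$ do so. We obtain a proper holomorphic surjection $Y'\to S$, with $S$ irreducible of dimension at most $n_1$.

Since this map is proper and equivariant, $\G_1$ acts properly discontinuously on $S$. The action is free, because $\G_1$ is torsion free. We set $Z_1=S/\G_1$.

\medskip
STEP II. \emph{The map $f=(f_1,f_2):X'\to Z_1\times Z_2$ is bimeromorphic.}

The covers of $Z_1$ and $Z_2$ are classified by a continuous product map
$$g:Z_1\times Z_2\to B_1\times B_2\simeq X,$$
and $g\circ f$ is homotopic to $\nu$. Since $\nu$ has degree one, $f_*[X']$ is a nonzero indivisible element of $H_{2n}(Z_1\times Z_2,\Z)$. The space $Z_1\times Z_2$ is irreducible of dimension at most $n$. So its dimension is $n$, and $f$ is surjective of degree one.

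\medskip
STEP III. \emph{$X$ is a product.}

Let $M_1$ be a general fibre of $f_2$, and $M_2$ a general fibre of $f_1$. By step II, these are compact K\"ahler manifolds and $f_i$ restricts to a modification $m_i:M_i\to Z_i$. Consider the bimeromorphic map
$$\phi:=\nu\circ f^{-1}\circ(m_1\times m_2):M_1\times M_2\dashrightarrow X .$$
It is holomorphic, because its source is smooth and $X$ contains no rational curves.

The maps $\phi$ and $g\circ(m_1\times m_2)$ are homotopic on a dense Zariski open set, whose fundamental group surjects onto that of $M_1\times M_2$. As $X$ is a $K(\pi,1)$, they are homotopic. Hence $\phi$ sends $\pi_1(M_i)$ into $\G_i$, and $\phi^*\alpha_i$ is pulled back from $M_i$.

Fix a point $(x_0,y_0)$, and define $\phi_1(x)=\phi(x,y_0)$ and $\phi_2(y)=\phi(x_0,y)$. If $\omega$ is a smooth K\"ahler form in the class $\alpha_1+\alpha_2$, then on $M_1\times M_2$
\begin{equation}\label{classes}
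[\phi^*\omega]=[\phi_1^*\omega+\phi_2^*\omega].
\end{equation}
Let $\kappa$ be a K\"ahler form on $M_1\times M_2$, and let $V$ be an irreducible subvariety of dimension $d>0$. The map $\phi$ is constant on $V$ if and only if $\int_V\phi^*\omega\wedge\kappa^{d-1}=0$. By \eqref{classes}, this happens if and only if
$$\phi_1\times\phi_2:M_1\times M_2\to X\times X$$
is constant on $V$.

The fibres of the two maps thus have the same connected components, so their Stein factorizations pass through the same normal space. For the modification $\phi$ this space is $X$. For $\phi_1\times\phi_2$ it is $X_1\times X_2$, where $M_i\to X_i\to X$ is the Stein factorization of $\phi_i$. Therefore $X\cong X_1\times X_2$, and in particular the $X_i$ are smooth.

Finally $M_i\to X_i$ has connected fibres, so it is surjective on fundamental groups. Thus $\pi_1(X_i)\subset\G_i$. Since $\pi_1(X_1)\times\pi_1(X_2)=\G_1\times\G_2$, both inclusions are equalities.
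\QED

\section{Deformations, real structures and hyperbolic groups}

Let $\mathcal K$ be the class of compact K\"ahler manifolds which are $K(\pi,1)$'s and have $\chi(\hol_X)\neq0$. It is closed under products, direct factors and finite unramified covers.

\begin{cor}\label{prime}
Every $X\in\mathcal K$ is a product $X_1\times\dots\times X_k$ of members of $\mathcal K$ whose fundamental groups are directly indecomposable.

If $X'\in\mathcal K$ and $\pi_1(X')\cong\pi_1(X)$, then $X'$ has $k$ such factors and, after renumbering, $\pi_1(X'_i)\cong\pi_1(X_i)$. Every holomorphic or antiholomorphic isomorphism $X\to X'$ is, up to a permutation, a product of such isomorphisms between the factors. This applies in particular to the real structures of $X$.
\end{cor}

PROOF. By theorem \ref{main} and induction, a decomposition of $\pi_1(X)$ into $k$ nontrivial factors gives one of $X$ into $k$ factors of positive dimension. So $k\leq\dim X$, and we take $k$ maximal.

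The group $\pi_1(X)$ is torsion free and has a nonzero $L^2$ Betti number, so its centre is trivial \cite{cg}. In a group with trivial centre the indecomposable direct factors are unique as subgroups. Hence every isomorphism $\pi_1(X)\to\pi_1(X')$ matches the factors.

Given an isomorphism $X\to X'$, number the factors accordingly. For $i\neq j$, the maps $X_i\to X'_j$ obtained by fixing the other coordinates are trivial on $\pi_1$, hence null homotopic. A null homotopic holomorphic or antiholomorphic map between compact K\"ahler manifolds is constant.
\QED

Within $\mathcal K$, the classification of complex and real structures with a given fundamental group is thus reduced to the case of indecomposable groups.

\begin{cor}
1) A manifold $X\in\mathcal K$ has a finite unramified cover which is a nontrivial product if and only if a subgroup of finite index in $\pi_1(X)$ is a nontrivial direct product.

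2) If $X_1,X_2\in\mathcal K$, then every K\"ahler manifold which is a deformation in the large of $X_1\times X_2$ is a product $X'_1\times X'_2$, with $X'_i$ homotopy equivalent to $X_i$.
\end{cor}

PROOF. For 1), apply theorem \ref{main} to the cover. For 2), the homotopy type and $\chi(\hol_X)$ are invariant under deformation.
\QED

In the last application all the assumptions on the K\"ahler manifold are topological.

\begin{cor}
Let $X$ be a compact K\"ahler manifold which is a $K(\G_1\times\G_2,1)$. Assume that every class in $H^2(\G_i,\R)$, $i=1,2$, is represented by a bounded cocycle, as is the case for word hyperbolic groups \cite{min}. If $e(X)\neq0$, or if $b_1(\G_1)=0$, then $X\cong X_1\times X_2$ with $\pi_1(X_i)=\G_i$.
\end{cor}

PROOF. The spaces $A_i^1$ are $J$-stable. This is trivial if $b_1(\G_1)=0$, and it follows from Atiyah's theorem and lemma \ref{hone} if $e(X)\neq0$. The K\"ahler class $\alpha_1+\alpha_2$ of lemma \ref{split} is a bounded class, so a K\"ahler form representing it has a bounded primitive on $\tilde X$. By \cite{gr2}, $\tilde X$ carries a nonzero $L^2$ holomorphic $n$-form, and theorem \ref{main} applies.
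\QED

For instance, let $N_1$, $N_2$ be closed negatively curved Riemannian manifolds with nonzero Euler numbers. Then $N_1\times N_2$ has the homotopy type of a compact K\"ahler manifold only if both factors do.

\begin{oss}
For any compact K\"ahler $K(\G_1\times\G_2,1)$ with $e(X)\neq0$ or $b_1(\G_1)=0$, sections 3 and 4 still give two complementary foliations on a dense Zariski open set. It is only in section 5 that we need a square integrable holomorphic form. We do not know whether one exists on the universal cover of every $K(\pi,1)$ of general type, and we leave the following question open.
\end{oss}

{\bf Question 2: does theorem \ref{main} hold for every compact K\"ahler $K(\pi,1)$ such that $\pi$ has no nontrivial abelian normal subgroup?}

\end{document}
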